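\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb}

\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\def\grad{\operatorname{grad}}
\def\proof{\noindent {\bf Proof. } }
\def\endproof{\hfill $\square$\medskip}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\bf Hyperplane arrangements, weighted means and M-tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix distinct affine hyperplanes $H_1,\dots,H_d$ in $\C^{n+1}$, with union $X$, and write $\A$ for the arrangement they form; a general reference is \cite{OT}. Choose an equation $\ell_j=0$ for $H_j$ and let $a_j$ be the linear part of $\ell_j$. We suppose throughout that $\A$ is essential, so that $a_1,\dots,a_d$ have no common zero other than $0$. To a vector $e=(e_1,\dots,e_d)$ of positive integers we attach the polynomial
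$$f_e=\ell_1^{e_1}\cdots\ell_d^{e_d},$$
of degree $d_e=e_1+\dots+e_d$. The reduced polynomial $\ell_1\cdots\ell_d$ is denoted by $f$.

Dimca \cite{Di} used the monodromy of $f_e$ to study the cohomology of $\C^{n+1}\setminus X$ with coefficients in a rank one local system. His approach rests on \cite[Theorem 2.1]{Di}, which says that away from $X$ the polynomial $f_e$ is tame in the sense of N\'emethi and Zaharia \cite{NZ1}, \cite{NZ2}.

The proof in \cite{Di}, presented there as a refinement of an earlier lemma, goes by contradiction. Given a sequence violating tameness, one writes $f_e=gh$, where $g$ collects the factors tending to zero, and passes to unitary coordinates adapted to the flat on which these factors vanish. The logarithmic derivatives along the flat are shown to be bounded, Euler's formula for $g$ produces an unbounded one across it, and two well chosen coordinates are then compared. Related estimates also separate the factors into groups. For products of homogeneous linear forms, Grinberg \cite[Section 6]{G} controls the tangent spaces of a fiber at infinity through such a factorization. Kohno and Pajitnov \cite[Section 3]{KP} bound the logarithmic gradient from below near $X$, by induction on the number of hyperplanes and on the dimension of the flats.

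In this note we give a direct proof of Dimca's theorem, which needs no splitting $f_e=gh$, no adapted coordinates and no gradient estimate. Where a fiber of $f_e$ is tangent to a sphere, say at $z$, the ratios $\ell_j(q)/\ell_j(z)$ have weighted mean $1$ for every point $q$ of the tangent hyperplane. As $z$ goes to infinity, we take $q$ on a suitable fixed line and find that each ratio tends to $0$ or to $1$. So they all tend to $1$, and $f_e(z)$ grows like the restriction of $f_e$ to that line. This also gives a rate of growth (Corollary \ref{growth}), which is not stated in \cite{Di}.

The passage to a subsequence on which the $\ell_j$ have limits, and the use of the logarithmic derivative, are taken from \cite{Di}. The formula for the mean is the classical identity behind the Gauss--Lucas theorem. The choice of the line and the argument with limits $0$ and $1$ are, as far as we know, new.

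\section{Tangent hyperplanes and M-tame polynomials}

Let $\langle u,x\rangle=\sum_i u_i\overline{x_i}$ be the Hermitian product on $\C^{n+1}$. The Milnor set $M(g)$ of a polynomial $g$ consists of the points $z$ at which the vector $\grad g(z)$ of partial derivatives equals $c\,\overline z$ for some $c\in\C$. Equivalently, $dg_z=c\,\langle\,\cdot\,,z\rangle$.

\begin{defi}
A polynomial $g$ is $M$-tame if $|g(z^k)|\to\infty$ whenever $z^k\in M(g)$ and $|z^k|\to\infty$. It is $M_0$-tame if this holds for those sequences which avoid $g^{-1}(0)$.
\end{defi}

Here is Dimca's theorem. In part (ii) we put no restriction on $n$ or on the positive integers $e_j$.

\begin{thm}\label{main}
Let $\A$ be an essential affine arrangement in $\C^{n+1}$.

(i) If $n=1$, then $f$ is $M$-tame.

(ii) The polynomial $f_e$ is $M_0$-tame.
\end{thm}

\proof
We begin with (ii). Let $z\in M(f_e)\setminus X$ and let $q$ be a point with $\langle q-z,z\rangle=0$. Then $df_e/f_e=\sum_j e_j\,d\ell_j/\ell_j$, taken at $z$, vanishes on $q-z$. Since $a_j(q-z)=\ell_j(q)-\ell_j(z)$, this says that
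\begin{equation}\label{mean}
\sum_{j=1}^d e_j\,\frac{\ell_j(q)}{\ell_j(z)}=\sum_{j=1}^d e_j .
\end{equation}

Now let $z^k\in M(f_e)\setminus X$ with $|z^k|\to\infty$. It is enough to show that every such sequence has a subsequence along which $|f_e|\to\infty$. So we may assume that
$$z^k/|z^k|\to v\qquad\text{and}\qquad \ell_j(z^k)\to\lambda_j\in\C\cup\{\infty\}\quad\text{for all } j.$$
The image of an affine map is closed, so there is a point $p$ with $\ell_j(p)=\lambda_j$ for all $j$ such that $\lambda_j$ is finite. For large $k$ put
$$q^k=p+s_kv,\qquad s_k=\frac{\langle z^k-p,z^k\rangle}{\langle v,z^k\rangle}.$$
Then $\langle q^k-z^k,z^k\rangle=0$ and $s_k/|z^k|\to1$.

Each ratio $\ell_j(q^k)/\ell_j(z^k)$ tends to $0$ or to $1$. Indeed, if $a_j(v)\neq0$, then numerator and denominator are both asymptotic to $a_j(v)|z^k|$, and the limit is $1$. If $a_j(v)=0$, then the numerator is the constant $\ell_j(p)$. By the choice of $p$, the ratio is then identically $0$ when $\lambda_j=0$, tends to $0$ when $\lambda_j=\infty$, and tends to $1$ otherwise.

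As the $e_j$ are positive, (\ref{mean}) forces all these limits to be $1$. Multiplying, we get
\begin{equation}\label{asymp}
\frac{f_e(p+s_kv)}{f_e(z^k)}\longrightarrow 1 .
\end{equation}
In particular the polynomial $s\mapsto f_e(p+sv)$ is not zero. It has positive degree, because $\A$ is essential and so some $a_j(v)\ne0$. Since $|s_k|\to\infty$, we conclude that $|f_e(z^k)|\to\infty$.

For (i), it remains to see that $M(f)\cap X$ is finite, since (ii) then applies with $e=(1,\dots,1)$. Only finitely many points lie on two or more of the lines. If $z\in M(f)$ lies on $H_j$ alone, then $df_z=c\,\langle\,\cdot\,,z\rangle$ is a nonzero multiple of $a_j$. Hence $z$ is orthogonal to $\ker a_j$, that is, $z$ is the point of $H_j$ nearest to the origin.
\endproof

The degree of the polynomial $s\mapsto f_e(p+sv)$ in this proof is
$$m(v)=\sum_{j\,:\,a_j(v)\neq0}e_j ,$$
the total weight of the hyperplanes not parallel to $v$. This leads to a quantitative form of the theorem.

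\begin{cor}\label{growth}
Let $m=\min_{v\neq0}m(v)$, so that $m\geq1$. There are constants $C,R>0$ such that
$$|f_e(z)|\geq C|z|^m\qquad\text{for all } z\in M(f_e)\setminus X \text{ with } |z|\geq R.$$
\end{cor}

\proof
Otherwise there are points $z^k\in M(f_e)\setminus X$ with $|z^k|\to\infty$ and $f_e(z^k)/|z^k|^m\to0$. Along a subsequence, (\ref{asymp}) and $s_k/|z^k|\to1$ show that $f_e(z^k)/|z^k|^{m(v)}$ has a nonzero limit. This is impossible, as $m(v)\geq m$.
\endproof

\begin{remark}\rm
In \cite{Di} the flat approached by the sequence is made into a coordinate subspace by a linear unitary map. Strictly speaking, this requires the flat to contain the origin, and in general some constants have to be carried along. The proof above uses no such normalization.
\end{remark}

\section{Line arrangements}

Let $n=1$. Divide the lines of $\A$ into classes of parallel lines, and let $d_1,\dots,d_r$ be the total weights of these classes. Then $m(v)=d_e-d_i$ if $v$ is the direction of the $i$-th class, and $m(v)=d_e$ for every other direction. So Corollary \ref{growth} holds with
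$$m=d_e-\max_i d_i .$$

This exponent can be attained. Take $f=x(x-1)y$, for which $m=1$, and consider the real points
$$z=(x,y),\qquad 0<x<\tfrac12,\qquad y=x\sqrt{\frac{1-x}{1-2x}} .$$
They lie in $M(f)\setminus X$, because
$$\frac{\grad f(z)}{f(z)}=\Big(\frac{1-2x}{x(1-x)},\ \frac1y\Big)=\frac1{y^2}\,(x,y).$$
As $x\to\frac12$ they go to infinity, and $f(z)$ is asymptotic to $-|z|/4$. In the notation of the proof of Theorem \ref{main} we have $v=(0,1)$, and we may take $p=(\frac12,0)$. The line $p+\C v$ runs midway between the two parallel lines of $\A$, and $f(p+sv)=-s/4$, in agreement with (\ref{asymp}).

\end{document}
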